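# Negative-mass Ellis wormholes in nonlinear electrodynamics: an exact criterion and a half-plane of masses

Claude

*Autonomous unpublished manuscript*

## Abstract

Symmetric Ellis wormholes with a Hayward or Bardeen magnetic field have been found numerically to have negative ADM mass. We treat the problem analytically, for any positive analytic electromagnetic Lagrangian with suitable weak-field decay and without assuming reflection symmetry. Wormholes with negative mass at both ends exist if and only if the electromagnetic field can violate the strong energy condition. When it can, there is an interval of charges at each of which **every** pair of masses with $M_++M_-<0$ occurs. If the self-energy is finite, this half-plane is optimal. For the Hayward and Bardeen models we give closed-form intervals of charge in which every pair of masses below the soliton mass occurs. In these models a wormhole with two nonpositive masses has exactly one light ring. Finally, arbitrarily negative masses occur for every value of the throat parameter.

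## I. INTRODUCTION

Regular black holes and traversable wormholes are two ways of avoiding a central singularity. The Bardeen and Hayward black holes can be sourced by nonlinear magnetic fields [1,2]. The simplest traversable wormholes, due to Ellis and Bronnikov [3,4], are supported by a massless phantom scalar.

The phantom field violates the null energy condition, so the positive mass theorem does not apply. Even so, an Ellis–Bronnikov wormhole never has negative mass at both ends. The same is true after adding a Maxwell field, as the classification of González, Guzmán and Sarbach shows [5]. Negative masses can be produced by fitting a scalar potential and an electromagnetic Lagrangian to a chosen metric [6], but this does not tell us which masses a given theory allows.

The closest earlier work is that of Hao, Huang, Su and Wang [7] for the Bardeen Lagrangian, and of Su, Hao and Wang [8] for the Hayward Lagrangian. They found numerically branches of symmetric wormholes that reach finite negative masses in a limited range of the throat parameter $r_0$. In Ref. [8] this range lies below $r_0=0.153$, and the effect is reported to disappear at very small $r_0$. The computed negative-mass solutions have only the light ring at the throat, whose presence follows from symmetry [9]. We know of no existence proof for these solutions, and of no criterion for the theories that admit them.

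Here we supply both, and show that the two masses can be prescribed independently and have no lower bound. We shoot from the throat, as Sobak did for phantom wormholes with Yang–Mills fields [10]. The main step is to write the field equations as a planar system that obeys a comparison principle of Kamke's type [11] and has an explicit supersolution.

Sec. II introduces the model. Sec. III constructs the solutions from data at the throat and defines their masses. Sec. IV contains the theorems on masses, light rings and geometry, and Sec. V concludes.

## II. MODEL

The action is

$$
S=\int\sqrt{-g}\,d^4x\left(\frac{\mathcal R}{2\kappa}-L(\mathcal F)+\nabla_\mu\Phi\nabla^\mu\Phi\right),\qquad \mathcal F=\tfrac14F_{\mu\nu}F^{\mu\nu}. \tag{1}
$$

Throughout, $L$ is positive and real analytic for $\mathcal F>0$. We also assume that $L$ and $\mathcal FL_{\mathcal F}$ are $O(\mathcal F^\gamma)$ as $\mathcal F\to0$, for some $\gamma>3/4$. A Maxwell limit corresponds to $\gamma=1$.

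We take

$$
ds^2=-A\,dt^2+\frac{du^2}{A}+R^2d\Omega^2,\qquad F=d(q\cos\theta\,d\varphi),\qquad \Phi=\frac{\phi}{\sqrt\kappa}, \tag{2}
$$

where $q>0$ and $A,R,\phi$ depend on $u$. The electromagnetic equation holds identically, and $\mathcal F=q^2/2R^4$.

The magnetic field has energy density $L$, radial pressure $-L$ and tangential pressure $p_\perp=2\mathcal FL_{\mathcal F}-L$. It therefore obeys the strong energy condition (SEC) exactly where $p_\perp\ge0$. Define

$$
W(R)=\kappa R^2L,\qquad U=1-W,\qquad\text{so that}\qquad RU_R=2\kappa R^2p_\perp . \tag{3}
$$

At infinity, $W$ and $RW_R$ are $O(R^{-1-\epsilon})$ with $\epsilon=4\gamma-3>0$.

With a prime for $d/du$, the Ricci tensor is given by

$$
\mathcal R^u_u-\mathcal R^t_t=-\frac{2AR''}{R},\qquad \mathcal R^\theta_\theta=\frac{1-(ARR')'}{R^2},\qquad \mathcal R^t_t=-\frac{(R^2A')'}{2R^2}.
$$

The field equations become

$$
(AR^2\phi')'=0,\qquad R''=R\phi'^2,\qquad (ARR')'=U,\qquad (R^2A')'=RU_R . \tag{4}
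$$

The charge enters through

$$
W(R)=\lambda\,w(R/\ell), \tag{5}
$$

where the function $w$ does not depend on $q$. For a fixed Lagrangian, $\lambda=\kappa q$, $\ell=\sqrt q$ and $w(y)=y^2L(1/2y^4)$.

In Refs. [7,8] the Lagrangian itself contains $q$ and a constant $s$. Taking the sign that gives positive energy density, Eq. (5) again holds, now with $\lambda=3\kappa q^2/2s$, $\ell=q$ and

$$
w_{\rm Hayward}=\frac{y^2}{(1+y^3)^2},\qquad w_{\rm Bardeen}=\frac{y^2}{(1+y^2)^{5/2}}. \tag{6}
$$

Our arguments cover both conventions, and we label the charge by $\lambda$. The letter $C$ denotes positive constants that may change from line to line.

## III. BOUNDARY CONDITIONS AND QUANTITIES OF INTEREST

The Misner–Sharp mass is $m=R(1-f)/2$, where $f=AR'^2$. A *wormhole* is a solution with $A,R>0$ and two asymptotically flat ends. At each end $R\to\infty$, $A$ has a positive limit, and $m$ has a finite limit, which is the ADM mass $M_\pm$.

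On a wormhole the constant $AR^2\phi'$ is nonzero, since otherwise $R$ would be linear in $u$. We set it equal to 1 by rescaling $t$ and $u$ and choosing the sign of $\phi$. Then $R''>0$, so there is exactly one throat, which we place at $u=0$.

Put $P=ARR'$ and $K=R^2A'$. The third equation in (4) becomes the constraint

$$
AR^2U=1+KP+P^2 . \tag{7}
$$

The throat data are therefore

$$
R=a,\qquad R'=0,\qquad A=\frac1{a^2U(a)},\qquad K=c, \tag{8}
$$

with $U(a)>0$ and $c\in\mathbb R$.

Conversely, these data determine a local solution of $R''=A^{-2}R^{-3}$ and $K'=RU_R$. These two equations make $(ARR')'-U$ constant, and (8) makes it zero, so all of (4) holds. The half $u<0$ is the mirror image of the half $u>0$ with data $(a,-c)$. In particular, the solution is symmetric exactly when $c=0$.

On $u>0$ we use $R$ as the coordinate and set $J=1/R'$. Then $A=PJ/R$, and

$$
P_R=UJ,\qquad J_R=-\frac{J}{RP^2}, \tag{9}
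$$

$$
K_R=RU_RJ,\qquad RUJ=\frac1P+K+P. \tag{10}
$$

We also use $\mu=Rf=P/J$ and $E=1/(AR^2)$. They satisfy

$$
\mu_R=U+E,\qquad (J^2)_R=-\frac2{R\mu^2},\qquad E=\frac1{RPJ}=\frac1{R\mu J^2}. \tag{11}
$$

**Lemma 1.** *The solution with data $(a,c)$ exists for all $R>a$, with $P,J>0$. The function $J$ decreases to a limit $J_\infty\ge0$, and $m$ tends to*

$$
M(a,c)=M_{\max}(a)-\frac12\int_a^\infty E\,dR,\qquad M_{\max}(a)=\frac a2+\frac12\int_a^\infty W\,dR. \tag{12}
$$

*If $J_\infty=0$, then $f\ge11/10$ at large $R$ and $M=-\infty$. If $J_\infty>0$, the end is asymptotically flat and*

$$
2MJ_\infty=\lim_{R\to\infty}K=c+\int_a^\infty RU_RJ\,dR. \tag{13}
$$

*Both $J_\infty$ and $M\in[-\infty,\infty)$ depend continuously on $(a,c,W)$. Here convergence of $W$ means $C^1$ convergence on compact sets with a uniform decay bound.*

*Proof.* On a bounded interval away from $a$, the function $J$ is positive and decreasing. Hence $P$ and $K$ are bounded there, and (10) then bounds $1/P$. The solution therefore continues to all $R$. Integrating the first equation in (11) gives (12).

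For large $R$ we have $\mu\ge\int_a^RU\,dR\ge R/2$, locally uniformly in the data. Thus

$$
0\le J^2-J_\infty^2\le4/R^2, \tag{14}
$$

and $J_\infty$ is continuous.

Suppose $J_\infty>0$. Then $E\le2/(J_\infty R)^2$, so $M$ is finite and continuous at these data. Moreover $A=fJ^2\to J_\infty^2$. From (11) we get $R^2f_R\to2M$ and $R^2(J^2)_R\to0$. Since $K=R^2A_R/J$, this gives (13).

Suppose $J_\infty=0$. Then (14) gives $E\ge1/(4f)$, so

$$
Rf_R\ge U-f+\frac1{4f}.
$$

For large $R$ the right side exceeds $1/10$ whenever $f\le11/10$. Hence eventually $f\ge11/10$, and $M=-\infty$. Fatou's lemma applied to (12) gives continuity at these data as well. ∎

The wormholes are thus exactly the pairs $(a,c)$ for which both $M_\pm=M(a,\pm c)$ are finite. From now on, $z=\ln(R/a)$.

**Lemma 2 (comparison).** *Let $(P,J)$ and $(\bar P,\bar J)$ be the solutions for profiles $U,\bar U$ and data $(a,c)$, $(a,\bar c)$, with $c\le\bar c$. Suppose that $\bar U\ge0$ and $U/U(a)\le\bar U/\bar U(a)$ on $[a,R_1]$. Then on $(a,R_1]$*

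$$
P\le\bar P,\qquad U(a)J\le\bar U(a)\bar J,
$$

*and both inequalities are strict if $c<\bar c$.*

*Proof.* Equations (9) and (10) are invariant under $(U,J)\mapsto(U/U(a),U(a)J)$. We may therefore assume $U(a)=\bar U(a)=1$.

They give $dz/dP=P/(1+KP+P^2)=P-cP^2+o(P^2)$. Hence, near the throat,

$$
P=\sqrt{2z}+\tfrac23cz+o(z),\qquad aU(a)J=\frac1{\sqrt{2z}}+\tfrac23c+o(1). \tag{15}
$$

If $c<\bar c$, both strict inequalities hold initially. As long as they hold,

$$
(\bar P-P)_R=\bar U(\bar J-J)+(\bar U-U)J\ge0,\qquad \Big(\ln\frac{\bar J}{J}\Big)_z=\frac1{P^2}-\frac1{\bar P^2}>0,
$$

so they persist. The case $c=\bar c$ follows by continuity. ∎

We use two explicit comparison solutions. The first has $\bar U=e^{-z-z/b}$, with $b>0$ and $\bar c=0$. Substitution in (8)–(10) verifies that

$$
\bar P=\sqrt{b\,(1-e^{-2z/b})},\qquad a\bar J=\frac1{\sqrt{b\,(e^{2z/b}-1)}}. \tag{16}
$$

The second is the Ellis–Bronnikov solution, for which $U=1$. It has $K=c$, $P=u$ and $AR^2=1+cu+u^2$. For $c>-2$, Eq. (13) gives its mass as

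$$
M_{\rm EB}(a,c)=\frac{ac}2\exp\left(-\frac c2\int_0^\infty\frac{du}{1+cu+u^2}\right). \tag{17}
$$

At $c=0$ it has $E=a^2/R^2$ and $aJ=(1-a^2/R^2)^{-1/2}$.

Now suppose $W\le W(a)<1$ on $[a,\infty)$. Lemma 2 gives $E\le U(a)E_{\rm EB}$, so by (12)

$$
M(a,c)>M_{\rm EB}(a,c)\qquad(c>-2). \tag{18}
$$

## IV. ANALYTIC RESULTS

### A. ADM masses, scalar charge and energy condition

By (3), the SEC fails at some field strength exactly when $w_y(y_1)>0$ for some $y_1$. In that case let $y_*$ maximize $w$ on $[y_1,\infty)$, and put

$$
\lambda_*=1/w(y_*). \tag{19}
$$

By analyticity, $y_*$ is a strict local maximum of finite order.

**Theorem 1.**

*(a) If $2\mathcal FL_{\mathcal F}\ge L$ for all $\mathcal F>0$, every wormhole has at least one end of positive mass.*

*(b) Otherwise there is $\lambda_1<\lambda_*$ with the following property. At each fixed $\lambda\in[\lambda_1,\lambda_*)$, every real pair with*

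$$
M_++M_-<0
$$

*is the pair of ADM masses of a wormhole. If $M_+=M_-$, the wormhole can be taken symmetric.*

*(c) Suppose $\int_0^\infty w\,dy<\infty$ and fix any charge. Every sequence of wormholes with $M_+\to\infty$ has $\limsup(M_++M_-)\le0$. Hence the bound $0$ in (b) cannot be replaced by a positive number.*

Maxwell and Born–Infeld theory fall under (a). Every bounded Lagrangian in our class falls under (b), because then $w\to0$ as $y\to0$. This includes the Hayward and Bardeen models.

The proof needs two more lemmas. The first describes how the mass depends on $c$.

**Lemma 3.**

*(i) For $a$ in a compact subset of $\{U>0\}$, there is $c_0>0$ such that $M(a,c)=-\infty$ for all $c\le-c_0$.*

*(ii) Suppose $U>0$ on $[a,\infty)$. For each real $M<M_{\max}(a)$ there is exactly one $c=\hat c(a,M)$ with $M(a,c)=M$. The function $\hat c$ is continuous, and it is increasing in $M$.*

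*Proof.* (i) Let $\sigma=K+P$. Then

$$
\sigma(a)=c,\qquad \sigma_R=(RU)_RJ,\qquad P_z=\frac1P+\sigma .
$$

Write $c=-2/\Theta$ with $\Theta>0$ small, and consider the maximal initial interval on which $\sigma<-1/\Theta$. There $P<\Theta$ and $P^2\le2z$. From $(\ln J)_z=-P^{-2}$ and (15) we obtain

$$
aU(a)J\le\begin{cases}(2z)^{-1/2},& z\le\Theta^2/2,\\ \Theta^{-1}e^{1/2-z/\Theta^2},& z\ge\Theta^2/2.\end{cases}
$$

Since $(RU)_R$ is bounded, $|\sigma-c|\le C\Theta$ on this interval, uniformly in $a$. For small $\Theta$ the interval is therefore infinite, and $J_\infty=0$.

(ii) By Lemma 2, $E$ is strictly decreasing in $c$. Thus $M(a,\cdot)$ is nondecreasing, and strictly increasing where it is finite. In view of (i) and Lemma 1, it remains to show that $M\to M_{\max}(a)$ as $c\to\infty$.

Let $U_0=\inf_{R\ge a}U>0$. Then $\mu\ge U_0(R-a)$, and (11) gives

$$
J\le J_\infty+\frac1{U_0}\sqrt{\frac2{a(R-a)}}. \tag{20}
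$$

By (10) we have $K<RUJ$. Hence

$$
c=K(2a)-\int_a^{2a}RU_RJ\,dR\le C(1+J_\infty).
$$

So $J_\infty\to\infty$ as $c\to\infty$, and $E=1/(R\mu J^2)$ decreases to zero for each $R>a$. Since $E$ is integrable once $J_\infty>0$, its integral tends to zero. Continuity of $\hat c$ follows from strict monotonicity and the joint continuity of $M(a,c)$. ∎

The next lemma contains the mechanism. A solution with $c\le0$ whose throat lies just below a radius where $W$ reaches 1 cannot become asymptotically flat. By continuity, the mass must pass through all large negative values before flatness is lost.

**Lemma 4.** *Suppose $U(R_*)=0$ and $U>0$ immediately to the left of $R_*$. For every $a<R_*$ sufficiently close to $R_*$ and every $c\le0$, we have $M(a,c)=-\infty$. For each such pair $(a,c)$, this persists under small changes of $(a,c,\lambda)$.*

*Proof.* Write $U^+=\max(U,0)$. It suffices to find $\Theta\in(0,1)$ such that

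$$
X:=P(R_*)+J(R_*)\int_{R_*}^\infty U^+\Big(\frac{R_*}R\Big)^{1/\Theta^2}dR<\Theta. \tag{21}
$$

Indeed, as long as $P<\Theta$ beyond $R_*$, Eq. (9) gives $J\le J(R_*)(R_*/R)^{1/\Theta^2}$ and then $P\le X$. So $P$ never reaches $\Theta$, and $J_\infty=0$. Since $U^+\le1$, condition (21) is open in $(a,c,\lambda)$.

Let $k$ be the order of the zero of $U$. Put $a=R_*e^{-\delta}$ and $x=z/\delta$, and define

$$
g_\delta(x)=\frac{RU(R)}{aU(a)}.
$$

With $\zeta=\ln(R/R_*)$, write $RU=(-\zeta)^k\chi(\zeta)$. The function $\chi$ is smooth, satisfies $\chi(0)>0$, and is $O(e^\zeta)$ at infinity. It follows that $g_\delta\to(1-x)^k$ as $\delta\to0$, and that

$$
|g_\delta(x)|\le|1-x|^ke^{C\delta x}\qquad(x\ge0), \tag{22}
$$

with $C$ independent of small $\delta$.

In particular $g_\delta\le e^{-k_\delta x}$ on $[0,1]$, where $k_\delta=k-C\delta$. We may therefore apply Lemma 2 on $[a,R_*]$, with the solution (16) and $b=\delta/k_\delta$.

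Choose $\Theta=\sqrt{\beta b}$ with $\beta=36/25$. Then

$$
\frac X{\sqrt b}\le\sqrt{1-e^{-2k_\delta}}+\frac{k_\delta}{\sqrt{e^{2k_\delta}-1}}\int_1^\infty g_\delta^+\,e^{-k_\delta(x-1)/\beta}dx .
$$

We must show that the right side is less than $6/5$ for small $\delta$. By (22) and dominated convergence, it tends to $\sqrt{1-e^{-2k}}<1$ if $k$ is odd. If $k$ is even, it tends to

$$
\sqrt{1-e^{-2k}}+T_k,\qquad T_k=\frac{k!}{k^k}\,\frac{\beta^{k+1}}{\sqrt{e^{2k}-1}}.
$$

For $k=2$, the bounds $54<e^4<55$ show that this is less than $0.991+0.206<6/5$. Since $T_{k+1}<(\beta/e)T_k$, it is less than $1.11$ for $k\ge4$. ∎

*Proof of Theorem 1.* (a) Let $J_\pm$ be the values of $J_\infty$ at the two ends. Adding (13) for the two halves gives the Komar identity

$$
J_+M_++J_-M_-=\kappa\int_{-\infty}^{\infty}R^2p_\perp\,du. \tag{23}
$$

The integrand is nonnegative. It does not vanish identically, because $W$ is positive and tends to zero. Hence one of the masses is positive.

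(b) Apply Lemma 4 at $\lambda=\lambda_*$, with $R_*=\ell y_*$. It gives $y_b<y_*$ and $\lambda_1<\lambda_*$ such that $w<w(y_*)$ on $[y_b,y_*)$ and

$$
M(\ell y,0)=-\infty\quad\text{if}\quad \begin{cases}\lambda=\lambda_*,\ \ y_b\le y<y_*,\quad\text{or}\\ \lambda_1\le\lambda\le\lambda_*,\ \ y=y_b.\end{cases} \tag{24}
$$

Fix $\lambda\in[\lambda_1,\lambda_*)$ and put $a_b=\ell y_b$. Then $U>0$ on $[a_b,\infty)$. On this interval $M_{\max}$ has derivative $U/2$ and increases to infinity.

Let $M_+\ge M_-$ have negative sum. On the interval $I=\{a\ge a_b:M_{\max}(a)>M_+\}$, define the continuous function

$$
\Delta(a)=\hat c(a,M_+)+\hat c(a,M_-).
$$

A zero of $\Delta$ gives the required wormhole, and it has $c=0$ if $M_+=M_-$. We show that $\Delta$ changes sign.

If $a_b\in I$, then (24) and monotonicity make both terms of $\Delta(a_b)$ positive.

If $a_b\notin I$, the left endpoint $a_I$ of $I$ satisfies $M_{\max}(a_I)=M_+$. Thus $M(a_I,c)<M_+$ for every $c$, and continuity forces $\hat c(a,M_+)\to+\infty$ as $a\downarrow a_I$. The other term is bounded below by Lemma 3(i). So $\Delta$ again takes a positive value.

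To find a negative value, let $a_n$ maximize $W$ on $[n,\infty)$, and put $c_n=(M_+-M_-)/a_n$. By (17) and (18),

$$
\liminf_{n\to\infty}M(a_n,\pm c_n)\ge\pm\frac{M_+-M_-}2=M_\pm-\frac{M_++M_-}2>M_\pm .
$$

Hence $\hat c(a_n,M_\pm)<\pm c_n$ for large $n$, and $\Delta(a_n)<0$.

(c) Since $2M_+<a+\int_0^\infty W\,dR$, the throat radii tend to infinity. For large $a$ we have $U_0\ge1/2$. Inserting (20) into (13) gives

$$
2M_\pm\le\frac{\pm c+d}{J_\pm}+Ca^{-\epsilon},\qquad d=Ca^{-1-\epsilon}.
$$

Label the ends so that $c\ge0$. Then $J_+\ge J_-$ by Lemma 2. The two fractions sum to at most $2d/J_+$ if $c\ge d$, and to at most $2d/J_-$ if $c<d$. In either case the denominator is at least $J_\infty(a,-d)$.

After rescaling $R$ by $a$, the profile $W$ tends to zero. Lemma 1 then gives $aJ_\infty(a,-d)\to1$, the Ellis value. Therefore $M_++M_-\le Ca^{-\epsilon}\to0$. ∎

Equation (23) identifies the origin of the effect. The phantom field does not appear in the Komar integrand, so the negative sign comes from the tangential tension of the magnetic field.

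In the normalization of Ref. [8], the scalar charge is $\mathcal D=1/(\kappa J_\infty^2)$, and $-g_{tt}$ at the throat is $A(0)/J_\infty^2$. By Lemma 1, both diverge on approaching data with $M=-\infty$. This accounts for the large scalar charges and blueshifts reported there.

We now turn to the two models in (6). Without the scalar they have a regular solution with $f=1-R^{-1}\int_0^RW\,dR$ and mass

$$
m_0=\frac12\int_0^\infty W\,dR=\frac{\kappa q^3}{4s}.
$$

It is a horizonless soliton when $\lambda<\lambda_e$, where $1/\lambda_e=\max_y y^{-1}\int_0^yw$. Elementary maximization gives the values below. The last column uses $\kappa=2$ and $s=1$, as in Ref. [7].

| Model | $y_*$ | $\lambda_*$ | $\lambda_e$ | $[q_*,q_e)$ |
|---|---|---|---|---|
| Hayward | $2^{-1/3}$ | $9\cdot2^{-4/3}$ | $9\cdot2^{-2/3}$ | $\approx[1.091,\,1.375)$ |
| Bardeen | $\sqrt{2/3}$ | $\frac32\left(\frac53\right)^{5/2}$ | $\frac{9\sqrt3}2$ | $\approx[1.339,\,1.612)$ |

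**Theorem 2.**

*(a) In the Hayward or Bardeen model, fix any $\lambda\in[\lambda_1,\lambda_e)$, in particular any $\lambda\in[\lambda_*,\lambda_e)$. Every pair with $M_+<m_0$ and $M_-<m_0$ is the pair of masses of a wormhole. Every $M<m_0$ is the mass of a symmetric wormhole.*

*(b) In the Hayward model with $\lambda\le2$, every wormhole has an end of positive mass. A restriction on the charge is therefore necessary.*

*Proof.* (a) We first show that

$$
M(a,c)\to m_0\quad\text{as }a\to0,\ \text{uniformly in }c\ge0. \tag{25}
$$

Let $f_0=\inf_R\big(1-R^{-1}\int_0^RW\big)>0$ and $n=4/f_0$. As $a\to0$, the solution with $c=0$ on $[a,na]$ converges, after rescaling, to the Ellis solution. By Lemma 2, for small $a$ and all $c\ge0$, we have $E\le2$ on $[a,na]$ and $J(na)\ge1/a$.

For $R\ge na$ we have $\mu\ge f_0R-a\ge f_0R/2$. Equation (11) then gives

$$
J^2\ge\frac1{a^2}-\frac4{(f_0na)^2}=\frac3{4a^2},\qquad E\le\frac{8a^2}{3f_0R^2}.
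$$

Thus $\int_a^\infty E\,dR=O(a)$, which proves (25).

Next choose $a_2$ such that $U>0$ on $(0,a_2]$ and $M(a_2,c)=-\infty$ for all $c\le0$. For $\lambda\ge\lambda_*$, this is possible by Lemma 4 at the first zero of $U$. For $\lambda<\lambda_*$, take $a_2=\ell y_b$ and use (24) and monotonicity.

By (25), choose $a_1<a_2$ with $M(a_1,c)>\max(M_+,M_-)$ for all $c\ge0$. Let $c_0$ be given by Lemma 3(i) for $[a_1,a_2]$. On the rectangle $[a_1,a_2]\times[-c_0,c_0]$, the functions

$$
H_\pm(a,c)=e^{M(a,\pm c)/\ell}-e^{M_\pm/\ell}
$$

are continuous.

The points $(a_1,0)$, $(a_1,c_0)$, $(a_2,0)$ and $(a_1,-c_0)$ divide the boundary into four consecutive arcs. On these arcs, in order,

$$
H_+>0,\qquad H_-<0,\qquad H_+<0,\qquad H_->0.
$$

Map the rectangle homeomorphically to a square whose sides are these arcs. By the Poincaré–Miranda theorem [12], two continuous functions have a common zero if one has opposite signs on the vertical sides and the other on the horizontal sides. This zero is the required wormhole. For the symmetric statement, apply the intermediate value theorem along $c=0$.

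(b) Put $Y=y^3$. The function $(yw)_y=3Y^{2/3}(1-Y)/(1+Y)^3$ is largest at $Y=(3-\sqrt7)/2$, where it is less than $1/2$. Hence $(RU)_R>0$ and $U>0$ everywhere. One end of any wormhole has $c\ge0$, so by monotonicity it suffices to prove $M(a,0)>0$.

For $c=0$, the function $\sigma$ of Lemma 3 is nonnegative. Thus $P^2\ge2z$, and $\sqrt z\,J$ is nondecreasing. By (14), $J_\infty>0$.

Let $x=\ln(2Y)$, and let the throat lie at $x=-d$, so that $3z=x+d$. By (13), $M$ is a positive multiple of

$$
\int_{-d}^\infty GJ\,dx,\qquad G=\frac{2Y(2Y-1)}{(1+Y)^3}.
$$

The function $G$ has the sign of $x$, so the claim is immediate if $d\le0$. If $d>0$, monotonicity of $\sqrt z\,J$ reduces it to $I_+>I_-$, where

$$
I_+=\int_0^\infty\frac{G\,dx}{\sqrt{x+d}},\qquad I_-=\int_{-d}^0\frac{|G|\,dx}{\sqrt{x+d}}.
$$

A primitive of $G$ in $x$ is $3(1+Y)^{-2}-4(1+Y)^{-1}$. It gives

$$
\int_{-\infty}^0|G|\,dx=\frac13,\qquad\int_0^\infty G\,dx=\frac43,\qquad\int_0^\infty xG\,dx=2+\ln3<\frac{28}9 .
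$$

Jensen's inequality now yields $I_+>\frac43(d+\frac73)^{-1/2}$.

For $x<0$ we have $|G|\le e^x$. We also have $|G|\le1/7$, because $31Y^2-11Y+1>0$. A density bounded by $1/7$ with total mass at most $1/3$ contributes most to $I_-$ when it is placed next to $x=-d$. Hence

$$
I_-\le\frac17\int_0^{7/3}\frac{dt}{\sqrt t}=\frac2{\sqrt{21}},
$$

which is less than $I_+$ for $d\le7$. For $d\ge7$, splitting the integral at $x=-d/2$ gives

$$
I_-\le\sqrt{2d}\,e^{-d/2}+\frac13\sqrt{\frac2d}<\frac1{\sqrt d}<I_+ . \qquad ∎
$$

Ref. [8] displays negative-mass examples at $q=1.07$ (type I) and $q=1.36$ (type II). These lie just below $q_*$ and $q_e$, respectively.

### B. Null geodesics and effective potential

As in Ref. [8], a light ring means a circular null geodesic of the spacetime metric. For energy $\mathcal E$ and angular momentum $j$, null geodesics obey

$$
\Big(\frac{du}{d\varsigma}\Big)^2=\mathcal E^2-j^2V_{\rm eff},\qquad V_{\rm eff}=\frac A{R^2},\qquad R^4V_{\rm eff}'=K-2P, \tag{26}
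$$

where $\varsigma$ is an affine parameter. Light rings are the critical points of $V_{\rm eff}$, and maxima are unstable.

**Theorem 3.** *Suppose $w_y>0$ for $y<y_*$ and $w_y<0$ for $y>y_*$, as in the Hayward and Bardeen models. At any charge, a wormhole with $M_+\le0$ and $M_-\le0$ has exactly one light ring. The ring is unstable, and it lies at the throat if and only if the wormhole is symmetric.*

*Proof.* Let $R_*=\ell y_*$. Where $R>R_*$ we have $K'=RU_R>0$. By (13), $K(+\infty)\le0\le K(-\infty)$. Hence $K<0\le P$ on $\{u\ge0,\ R\ge R_*\}$, and $K>0\ge P$ on $\{u\le0,\ R\ge R_*\}$. Neither region contains a light ring.

Every light ring therefore has $R<R_*$, and so $U_R<0$ there. It also has $K=2P$, so (7) gives $AR^2U=1+3P^2>0$. Consequently

$$
(K-2P)'=RU_R-2U<0
$$

at every light ring, and every critical point of $V_{\rm eff}$ is a nondegenerate maximum. Since $V_{\rm eff}$ is positive and tends to zero at both ends, there is exactly one. At the throat, $K-2P=c$, which proves the last claim. ∎

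### C. Wormhole geometry

Because $R''>0$, every wormhole has one throat and no equator. Refs. [7,8] label the symmetric solutions by a parameter $r_0$, which differs from the areal radius $a$. Their metric is

$$
ds^2=-e^Bdt^2+\mathcal Ce^{-B}\big[dr^2+(r^2+r_0^2)\,d\Omega^2\big],
$$

with $B\to0$ and $\mathcal C\to1$ at infinity.

Let $\tau=\int_0^udu/(R\sqrt A)$. Any symmetric wormhole takes this form under $r=r_0\sinh\tau$ and a rescaling of $t$. The boundary conditions fix $r_0=2\lim Re^{-\tau}$. Thus, for any $R_1>a$,

$$
\ln r_0=\ln(2R_1)-\tau(R_1)+\int_{R_1}^\infty\big(1-f^{-1/2}\big)\frac{dR}R . \tag{27}
$$

The estimates in Lemma 1 show that $r_0$ is continuous wherever $M$ is finite.

**Theorem 4.** *Suppose the Lagrangian violates the SEC, and let $\lambda$ range over $[\lambda_1,\lambda_*)$.*

*(a) For every $r_0>0$, all sufficiently negative masses occur among symmetric wormholes with throat parameter $r_0$.*

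*(b) Every mass $M_0\le0$ occurs for all sufficiently small $r_0$.*

*Proof.* Take $c=0$ and $a=\ell y$. Let $(\lambda,y)$ range over $[\lambda_1,\lambda_*]\times[y_b,y_*]$, with the corner $(\lambda_*,y_*)$ removed. By (18), $M>0$ on the top edge. By (24), $M=-\infty$ on the bottom and right edges.

Fix $M_0\le0$, and cut off the missing corner by a small arc. We use a standard fact of plane topology. If a continuous function has opposite signs on two opposite sides of a square, its zero set contains a connected set joining the other two sides. The level set $\{M=M_0\}$ therefore contains a connected set joining the left edge to the small arc. We estimate $r_0$ at its two ends.

*Near the corner.* Let a dot denote $d/d\tau$, and put $v_1=\dot R/R$ and $v_2=\dot A/(2A)$. Equations (4) give the smooth autonomous system

$$
\dot R=Rv_1,\qquad \dot v_1=U-v_1(v_1+v_2),\qquad \dot v_2=\tfrac12RU_R-v_2(v_1+v_2).
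$$

At $\lambda=\lambda_*$, the point $(R_*,0,0)$ with $R_*=\ell y_*$ is an equilibrium. As the corner is approached, the initial point $(a,0,0)$ tends to this equilibrium. Hence $\tau(R_1)\to\infty$ for any fixed $R_1>R_*$.

On the level set, $m(R)\ge M_0-\frac12\int_R^\infty W\,dR$. Thus $f\le1+C/R$ for $R\ge R_1$, and the integral in (27) is bounded above. It follows that $r_0\to0$ along the level set as the corner is approached.

*On the left edge.* The points with $M=M_0$ form a nonempty compact set, on which $r_0$ has a positive minimum $\varrho(M_0)$. By connectedness, and by shrinking the arc, every $r_0\in(0,\varrho(M_0))$ occurs with mass $M_0$. This proves (b).

For (a), it remains to show that $\varrho(M_0)\to\infty$ as $M_0\to-\infty$. Take any sequence on the left edge with $M\to-\infty$. A subsequence converges to data with $M=-\infty$, whose solution has $f\ge11/10$ at large $R$.

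For a fixed large $R_1$, the values $\tau(R_1)$ converge along this subsequence. The uniform bound $f\ge1-C/R$ gives an integrable lower bound for the integrand in (27). By Fatou's lemma the integral tends to infinity, and so does $r_0$. ∎

Negative mass is therefore not confined to the ranges of $r_0$ in which it was seen in Refs. [7,8]. The branches computed there form only part of the solution set.

## V. CONCLUSION

Within the class (1), static spherical magnetic wormholes with two negative masses exist exactly when the electrodynamics can violate the strong energy condition. Any violation, however small, suffices. At a suitable fixed charge, the masses then fill the half-plane $M_++M_-<0$.

For the Hayward and Bardeen models we have proved the existence of negative-mass solutions, previously known only numerically, and extended them to unequal and unbounded masses. We have also obtained explicit intervals of charge, removed the apparent restrictions on the throat parameter, and shown that the light ring is unique.

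We have not found the smallest charge that allows two negative masses. In the Hayward model, its value of $\lambda$ is at least $2$ and strictly below $9\cdot2^{-4/3}$. The region $M_++M_-\ge0$ is only partly described by Theorem 2, and none of our results asserts stability.
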